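# Bi-freeness over a subalgebra: an exact formula, stability, and Fisher information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skoufranis proved that, for a faithful conditional expectation $F:B\to D$, a two-faced family is bi-free from $(B,B^{\mathrm{op}})$ over $D$ exactly when its $B$-valued cumulants factor through $F$. We replace this criterion by an identity, valid for every family and every $F$, which expresses the mixed $D$-valued cumulants in terms of the factorization defect alone. We deduce a criterion without faithfulness, the optimal hypothesis for the original theorem, and two-sided stability estimates with absolute constants. For finite-dimensional $D$ and a class of families that we call rigid, we show that the criterion reduces to one equality of bi-free Fisher informations. This reduction fails in general, which answers a question of Charlesworth and Skoufranis negatively.

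## 1. Introduction

### Setting

Let $(\mathcal A,E)$ be a $B$-$B$-non-commutative probability space. Thus $\mathcal A$ contains commuting unital copies $\{L_b\}$ of $B$ and $\{R_b\}$ of $B^{\mathrm{op}}$, and the unital linear map $E:\mathcal A\to B$ satisfies
$$E(L_aR_bT)=aE(T)b,\qquad E(TL_b)=E(TR_b).$$
*Left* operators commute with all $R_b$, and *right* operators commute with all $L_b$. Let $F:B\to D$ be a conditional expectation onto a unital subalgebra, and put $E_D=F\circ E$.

Let $Z=(Z_k)$ be a family of operators, each marked left or right. We say that $Z$ is *bi-free from $B$ over $D$* if the pair of $D$-faces it generates is bi-free from $(L(B),R(B))$ with respect to $E_D$. A word $\omega$ of $n$ indices has a bi-free cumulant $\kappa^B_\omega:B^{n-1}\to B$. Define its *defect* by
$$\Delta_\omega(b_1,\dots,b_{n-1})=\kappa^B_\omega(b_1,\dots,b_{n-1})-F\big(\kappa^B_\omega(Fb_1,\dots,Fb_{n-1})\big).$$

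### Known results

**Theorem (Skoufranis [Sk, Theorem 3.2]).** *Assume that $F(Bb)=0$ implies $b=0$. Then $Z$ is bi-free from $B$ over $D$ if and only if all $\Delta_\omega$ vanish.*

The one-faced case is due to Nica, Shlyakhtenko and Speicher [NSS, Theorem 3.5]. Lehner [Le] reproved it. He also gave a one-faced law of total cumulance, whose terms are defined by a double Möbius inversion. I know of no later strengthening of Skoufranis's theorem.

In the tracial one-faced setting, freeness from $B$ is also characterized by an equality of finite Fisher informations. This is due to Voiculescu [V1] for $D=\mathbb C$, and to [NSS] for finite-dimensional $D$. Katsimpas and Skoufranis [KS, Section 9] note that no bi-free analogue is known. Charlesworth and Skoufranis [CS, Question 8.1] ask whether additivity of finite bi-free Fisher information implies bi-freeness.

### New results

A *$Z$-letter* is an operator $L_dZ_kL_{d'}$ with $Z_k$ left, or $R_{d'}Z_kR_d$ with $Z_k$ right, where $d,d'\in D$. A *$B$-letter* is an operator $L_b$ or $R_b$. A tuple of letters is *mixed* if it contains both kinds. Put
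$$N=\{b\in B: F(aba')=0\text{ for all }a,a'\in B\}.$$
This is the largest two-sided ideal contained in $\ker F$.

**Theorem A.** *Let $F$ and $Z$ be arbitrary.*

1. *For every tuple $T$ of letters containing a $Z$-letter,*
$$\kappa^D(T)=F\big(\kappa^B(T)\big)+\sum_\pi\Delta[\pi,T].\tag{1}$$
*The sum runs over the bi-non-crossing partitions in which every $B$-letter is a singleton. The terms, defined explicitly in Section 3, depend on $Z$ only through its defects. If $T$ is mixed, then $\kappa^B(T)=0$.*

2. *$Z$ is bi-free from $B$ over $D$ if and only if every $\Delta_\omega$ takes values in $N$. In that case $\kappa^D_\omega=F\circ\kappa^B_\omega$ on arguments from $D$.*

3. *If $N=0$, two families with the same marked index set have the same mixed $D$-valued cumulants if and only if they have the same defects. If $N\ne0$, some family is bi-free from $B$ over $D$ and has a nonzero defect.*

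4. *Suppose that $B$ is a normed algebra, $\|1\|=1$, $\|F\|\le1$, and the multilinear moment maps of $Z$ are contractive. Put*
$$|b|_F=\sup_{\|a\|,\|a'\|\le1}\|F(aba')\|,\qquad \delta_n=\sup_{|\omega|\le n,\ \|b_i\|\le1}|\Delta_\omega(b_1,b_2,\dots)|_F .$$
*Let $\varepsilon_n$ be the supremum of $\|\kappa^D(T)\|$ over mixed tuples of at most $n$ letters whose coefficients $b,d,d'$ are contractions. Then*
$$\varepsilon_n\le2^{11n}\,\delta_{n-1}\quad(n\ge2),\qquad \delta_n\le2^{16n}\,\varepsilon_{2n+1}\quad(n\ge1).$$

So the conclusion of Skoufranis's theorem holds for all $Z$ exactly when $N=0$. This is the algebraic form of faithfulness of the GNS representation, and it holds for every $F$ when $B$ is simple. His theorem is the case of part 3 in which $F$ is faithful and one family is zero.

The moment hypothesis in part 4 holds if $\mathcal A$ is normed, $E,L,R$ are contractive, and $\|Z_k\|\le1$. For $B=M_d(\mathbb C)$ and $F$ the diagonal expectation, $|\cdot|_F$ is the operator norm. Part 4 then makes the characterization of $R$-cyclic pairs [Sk, Theorem 4.9] quantitative, uniformly in $d$.

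The Fisher information $\Phi^*$ is defined in Section 5. A family with finite $\Phi^*$ is *rigid* if its conjugate relations, read as linear equations for the vector representing the state, have only the trivial solutions.

**Theorem B.** *In the $C^*$-setting of Section 5, with $D$ finite-dimensional, let $Z$ be rigid.*

1. *$Z$ is bi-free from $B$ over $D$ if and only if $\Phi^*(Z:B)=\Phi^*(Z)$.*
2. *If $Z'$ is also rigid, then $Z$ and $Z'$ are bi-free over $D$ if and only if $\Phi^*(Z\sqcup Z')=\Phi^*(Z)+\Phi^*(Z')$.*

For a compactly supported probability measure $\mu$ on $\mathbb R$, let $S_\mu$ be the singular spectral subspace of the compression of multiplication by $x$ to $L^2(\mu)\ominus\mathbb C1$.

**Theorem C.** *Let $D=\mathbb C$. Below, $X$ is a left variable and $Y$ is a right variable.*

1. *Bi-free Gaussian families with invertible covariance are rigid, as are all families satisfying the perturbative condition of Proposition 6.1. So is every commuting pair $(X,Y)$ with finite $\Phi^*$ whose law has a density that is continuous and positive on an open rectangle and zero outside it.*
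2. *A single variable whose law $\mu$ has a density in $L^3$ is rigid if and only if $S_\mu=0$.*
3. *Let $\mu,\nu$ have compact support and densities in $L^3$. The equality $\Phi^*(X\sqcup Y)=\Phi^*(X)+\Phi^*(Y)$ forces independence of all commuting $X\sim\mu$, $Y\sim\nu$ if and only if at least one of $S_\mu,S_\nu$ contains no nonzero bounded function.*
4. *Both parts of Theorem B fail without rigidity. In particular, [CS, Question 8.1] has a negative answer.*

## 2. Preliminaries

The *planar order* of a tuple $T$ lists its left entries in their given order, followed by its right entries in reverse order. Write $t_1,\dots,t_n$ for the entries in planar order. Bi-non-crossing partitions then become the elements of $NC(n)$. Put
$$a\cdot t\cdot b=L_atL_b\quad(t\text{ left}),\qquad a\cdot t\cdot b=R_btR_a\quad(t\text{ right}).$$

For $V=\{p_1<\dots<p_q\}\subseteq[n]$, let $m_V(b_1,\dots,b_{q-1})$ and $k_V(b_1,\dots,b_{q-1})$ be the $B$-valued moment and bi-free cumulant of
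$$t_{p_1}\cdot b_1,\ \dots,\ t_{p_{q-1}}\cdot b_{q-1},\ t_{p_q},$$
taken in their *original* order. Define $k^D_V$ in the same way using $E_D$. For $T=(Z_{\omega(1)},\dots,Z_{\omega(n)})$, the maps $m_{[n]}$ and $k_{[n]}=\kappa^B_\omega$ are the moment and cumulant maps of [Sk], up to the order of their arguments.

We use three facts from [CNS]; see also [Sk, Remark 2.7, Proposition 2.11 and Corollary 2.15].

**(F1)** In moments and cumulants, coefficients can be moved between planar neighbours and pulled out at either planar end. Moreover,
$$m_V=\sum_{\pi\in NC(V)}k_\pi,\qquad k_V=\sum_{\pi\in NC(V)}\operatorname{Mob}(\pi,1_V)\,m_\pi ,$$
where $k_\pi,m_\pi$ are the usual nested evaluations [Sp] and $\operatorname{Mob}$ is the Möbius function. The same holds over $D$.

**(F2)** A $B$-valued cumulant of length at least two vanishes if it contains a $B$-letter. Hence $B$-letters act as coefficients in $B$-valued moments.

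**(F3)** Bi-freeness over $D$ is equivalent to the vanishing of mixed $D$-valued cumulants. It suffices to test generators multiplied on both sides by coefficients from $D$.

A $B$-letter can be inserted at any planar position. For the first position, put $L_b$ at the front of the tuple. To follow $t_p$, put $L_b$ directly after $t_p$ if $t_p$ is left, and $R_b$ directly before $t_p$ if $t_p$ is right.

## 3. The exact formula

Let $\kappa^F_q$ denote the $D$-valued free cumulants of $(B,F)$. Put
$$u(b)=b-F(b),\qquad u(b_1,\dots,b_q)=-\kappa^F_q(b_1,\dots,b_q)\quad(q\ge2).$$
Define $W(\emptyset)=1$ and
$$W(b_1,\dots,b_q)=\sum_{0=q_0<q_1<\dots<q_s=q}u(b_1,\dots,b_{q_1})\cdots u(b_{q_{s-1}+1},\dots,b_q).$$
These are the $D$-valued versions of Anshelevich's free Appell polynomials, or free Wick products [An].

For a set $V$ of positions of $Z$-letters in $T$, put $\Delta_V=k_V-F\circ k_V\circ F$, with the inner $F$ applied to each argument. If these letters are $d_j\cdot Z_{k_j}\cdot d_j'$ in planar order, and $\omega$ lists their indices in the original order, then
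$$\Delta_V(b_1,\dots,b_{q-1})=d_1\,\Delta_\omega(d_1'b_1d_2,\dots,d_{q-1}'b_{q-1}d_q)\,d_q'.$$

Call $\pi\in NC(n)$ *admissible* if every $B$-letter is a singleton. A block is *outer* if no other block surrounds it. Assign a value $v(V)\in B$ to each block, working from the inside out.

- A $B$-letter $L_b$ or $R_b$ has value $b$.
- A block $V=\{p_1<\dots<p_q\}$ of $Z$-letters has value $\Delta_V(w_1,\dots,w_{q-1})$. Here $w_j$ is $W$ applied to the values, from left to right, of the outer blocks of $\pi|_{\{p_j+1,\dots,p_{j+1}-1\}}$.

If $V_1,\dots,V_s$ are the outer blocks of $\pi$ from left to right, set
$$\Delta[\pi,T]=\kappa^F_s\big(v(V_1),\dots,v(V_s)\big).$$

### Proof of Theorem A(1)

**Step 1: reduction to one face.** On the free algebra $B\langle x_1,\dots,x_n\rangle$ define a conditional expectation $\tilde E$ onto $B$ by
$$\tilde E(b_0x_{p_1}b_1\cdots x_{p_q}b_q)=b_0\,m_{\{p_1,\dots,p_q\}}(b_1,\dots,b_{q-1})\,b_q\qquad(p_1<\dots<p_q),$$
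and by zero on all other monomials of positive degree. By (F1), the $B$-valued free cumulant of $(x_{p_1}b_1,\dots,x_{p_{q-1}}b_{q-1},x_{p_q})$ equals $k_{\{p_1,\dots,p_q\}}(b_1,\dots,b_{q-1})$ when the indices increase. Likewise, the $D$-valued free cumulant of $(x_1,\dots,x_n)$ for $F\tilde E$ equals $\kappa^D(T)$.

**Step 2: triangular matrices.** We use the standard device of nilpotent matrix amplification. Matrices are indexed by $0,\dots,n$, and expectations act entrywise. By Möbius inversion, their free cumulants over either base satisfy
$$\kappa_q(y^1,\dots,y^q)_{ij}=\sum_{i_1,\dots,i_{q-1}}\kappa_q(y^1_{ii_1},\dots,y^q_{i_{q-1}j}).$$
For $y$ strictly upper triangular, and $g$ upper triangular over $B$, put
$$\mathcal R^B_y(g)=\sum_{q\ge1}\kappa^B_q(yg,\dots,yg,y).$$
This sum is finite. Decomposing partitions by the block of their first point shows that $M=\tilde E[(1-y)^{-1}]$ satisfies
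$$M=1+\mathcal R^B_y(M)\,M.\tag{2}$$
Equation (2) has only one upper triangular solution, because it determines $M_{ij}$ recursively in $j-i$. Also, $\mathcal R^B_{y-c}=\mathcal R^B_y-c$ when $c$ is strictly upper triangular over $B$.

The same statements hold over $D$. Put $\rho(y)=\mathcal R^D_y(1)$. For $c$ strictly upper triangular over $D$, equation (2) for $y-c$ gives
$$F\tilde E\big[(1+c-y)^{-1}\big]=1\iff c=\rho(y).\tag{3}$$

**Step 3: removing the factorized part.** Let $x=\sum_px_pe_{p-1,p}$ and $c=\rho(x)$, so that $c_{0n}=\kappa^D(T)$. Put $M=\tilde E[(1+c-x)^{-1}]$. By (2) and (3),
$$F(M)=1,\qquad M=\big(1+c-\mathcal R^B_x(M)\big)^{-1},$$
where
$$\mathcal R^B_x(M)_{ij}=\sum_{V=\{i+1=p_1<\dots<p_q=j\}}k_V(M_{p_1,p_2-1},\dots,M_{p_{q-1},p_q-1}).\tag{4}$$

For each $V$ consisting of $Z$-letters, split $k_V=F\circ k_V\circ F+\Delta_V$. Let $c'$ be the total contribution of the terms $F\circ k_V\circ F$ to (4), and let $\beta=\mathcal R^B_x(M)-c'$. The matrix $c'$ has entries in $D$. Since $F(M)=1$, only intervals $V$ contribute to it. Thus $c'_{0n}=F(\kappa^B(T))$; for mixed $T$ both sides are zero.

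Now $M=(1+(c-c')-\beta)^{-1}$ and $F(M)=1$. Applying (3) to $\beta$ gives
$$c=c'+\rho(\beta),\qquad M=\sum_{s\ge0}\big(\beta-\rho(\beta)\big)^s.$$
Summing over chains $i=i_0<\dots<i_s=j$, we have
$$\rho(\beta)_{ij}=\sum\kappa^F_s(\beta_{i_0i_1},\dots,\beta_{i_{s-1}i_s}),\qquad M_{ij}=\sum W(\beta_{i_0i_1},\dots,\beta_{i_{s-1}i_s}).\tag{5}$$

**Step 4: expansion.** Every non-crossing partition of an interval is uniquely a concatenation of partitions with a single outer block. Use (F2), (4), (5) and induction on $j-i$. They show that $\beta_{ij}$ is the sum, over admissible partitions of $\{i+1,\dots,j\}$ with a single outer block, of the value of that block. Hence $\rho(\beta)_{0n}=\sum_\pi\Delta[\pi,T]$. The $(0,n)$ entry of $c=c'+\rho(\beta)$ is (1). ∎

## 4. The converse and stability

Formula (1) computes mixed cumulants from defects. The next lemma goes in the other direction.

Fix $T=(Z_{\omega(1)},\dots,Z_{\omega(n)})$ and put $\Lambda_V=k_V-k^D_V\circ F$. Then
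$$\Delta_V=\Lambda_V-F\circ\Lambda_V\circ F.\tag{6}$$
Let $k^\Lambda_\pi$ be $k_\pi$ with the block of the first point evaluated by $\Lambda$ instead of $k$. Put $\Gamma_V=\sum_{\pi\in NC(V)}k^\Lambda_\pi$. Let $m^\Gamma_\sigma$ be $m_\sigma$ with the block of the first point evaluated by $\Gamma$ instead of $m$.

**Lemma 4.1.** *We have*
$$\Lambda_{[n]}=\sum_{\sigma\in NC(n)}\operatorname{Mob}(\sigma,1_n)\,m^\Gamma_\sigma.\tag{7}$$
*If $\hat T$ is obtained by inserting $B$-letters so that its planar order is $b_0,t_1,b_1,\dots,t_n,b_n$, then*
$$F\big(b_0\,\Gamma_{[n]}(b_1,\dots,b_{n-1})\,b_n\big)=\sum_{\substack{\pi\in NC(2n+1)\\ \text{the block of }t_1\text{ is mixed}}}\kappa^D_\pi(\hat T).\tag{8}$$

*Proof.* Expanding each block of $\sigma$ gives $m^\Gamma_\sigma=\sum_{\pi\le\sigma}k^\Lambda_\pi$. Möbius inversion gives (7).

For $U=\{1=p_1<\dots<p_q\}\subseteq[n]$, let $g_j$ be the $B$-valued moment of the entries of $\hat T$ strictly between $t_{p_j}$ and $t_{p_{j+1}}$ in planar order. Let $h$ be that of the entries strictly between $t_{p_q}$ and $b_n$, with $h=1$ if there are none. Grouping partitions by the block $U$ of the first point gives
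$$m_{[n]}(b_1,\dots,b_{n-1})=\sum_Uk_U(g_1,\dots,g_{q-1})\,h,$$
$$\Gamma_{[n]}(b_1,\dots,b_{n-1})=\sum_U\Lambda_U(g_1,\dots,g_{q-1})\,h.$$

The sum of $\kappa^D_\pi(\hat T)$ over all $\pi$ is $F(b_0\,m_{[n]}(b_1,\dots,b_{n-1})\,b_n)$. Consider the partitions in which the block of $t_1$ is $\{t_p:p\in U\}$. They consist of an arbitrary non-crossing partition of each gap of that block, and an arbitrary one of the entries outside its span. Their sum is therefore
$$F\big(b_0\,k^D_U(Fg_1,\dots,Fg_{q-1})\,h\,b_n\big).$$
Subtracting these sums for all $U$ gives (8). ∎

### Proof of Theorem A(2)

Suppose that all defects take values in $N$, and let $T$ be mixed. Every admissible $\pi$ has an outer block of $Z$-letters, since singletons surround nothing. The value $v$ of this block lies in $N$. In each nested moment in the Möbius expansion of $\kappa^F_s(\dots,v,\dots)$, it occurs through a factor $F(ava')=0$. By (1), $\kappa^D(T)=0$, and (F3) gives bi-freeness.

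Conversely, assume bi-freeness. By (8), applied to every word, each $\Gamma_U$ takes values in $N$. Every term of (7) has the form $\Gamma_U(\dots)h$, so $\Lambda_{[n]}$ takes values in $N$. Thus $F\circ\Lambda_{[n]}=0$. This gives $\kappa^D_\omega=F\circ\kappa^B_\omega$ on arguments from $D$, and (6) gives $\Delta_\omega=\Lambda_{[n]}$. ∎

### Proof of Theorem A(3)

Equal defects give equal mixed cumulants by (1). Conversely, suppose that $N=0$ and the mixed cumulants agree. Assume inductively that the defects $\Delta,\Delta'$ agree on words shorter than $\omega$, and put
$$c=(\Delta_\omega-\Delta'_\omega)(b_1,\dots,b_{n-1}).$$
By multilinearity we may assume that each $b_p$ lies in $D$ or in $\ker F$. In the first case replace $t_p$ by $t_p\cdot b_p$. In the second, insert $b_p$ as a $B$-letter after $t_p$; note that $W(b_p)=b_p$. Optionally insert $B$-letters $a$ and $a'$ at the two planar ends.

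In (1), the two families can differ only in the term where all $Z$-letters form one block. Hence
$$\kappa^F_3(a,c,a')=\kappa^F_2(a,c)=\kappa^F_2(c,a')=F(c)=0.$$
When every $b_p$ lies in $D$, the last equality comes directly from the definition of the defect. The moment–cumulant formula now gives $F(aca')=0$. So $c\in N=0$.

If $0\ne b\in N$, the one-element family $L_b$ has first defect $b$ and no other nonzero defect. It is bi-free from $B$ over $D$ by part 2. ∎

### Proof of Theorem A(4)

We have $|aba'|_F\le\|a\|\,|b|_F\,\|a'\|$ and $\|F(b)\|\le|b|_F\le\|b\|$. Also $|NC(q)|\le4^q$ and $|\operatorname{Mob}(\sigma,1_q)|\le4^{q-1}$. So for letters with contractive coefficients, every cumulant map of length $q$ has norm at most $4^{2q-1}$. It follows that $\|\Delta_V\|\le16^{|V|}$ and
$$\|W(v_1,\dots,v_s)\|\le32^s\prod_i\|v_i\|,\qquad \|\kappa^F_s(v_1,\dots,v_s)\|\le16^s\,|v_j|_F\prod_{i\ne j}\|v_i\|.$$

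Let $T$ be mixed of length $n$ and let $\pi$ be admissible. Choose an outer block of $Z$-letters. It has at most $n-1$ elements, so its value has $|\cdot|_F$-seminorm at most $\delta_{n-1}$ times the product of the norms of its arguments. Estimate every other block in norm. Each block supplies exactly one argument, either to a Wick product or to the final $\kappa^F_s$. Thus
$$\|\Delta[\pi,T]\|\le16^n\,32^n\,\delta_{n-1}.$$
Summing over at most $4^n$ partitions proves the first inequality.

For the second, take contractions $b_i$. The sum in (8) has at most $4^{2n+1}$ terms. Each has a mixed block and at most $2n-1$ other entries. Therefore
$$|\Gamma_U(\cdots)|_F\le4^{2n+1}\,16^{2n-1}\,\varepsilon_{2n+1}$$
for $|U|\le n$ and contractive arguments. In each term $\Gamma_U(\dots)h$ of (7), the arguments and $h$ are products of the $b_i$ and nested moments, so they are contractions. By (6) and (7),
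$$\delta_n\le2\cdot4^{2n-1}\cdot4^{2n+1}\,16^{2n-1}\,\varepsilon_{2n+1}\le2^{16n}\varepsilon_{2n+1}.\qquad∎$$

The seminorm cannot be replaced by the norm in the second inequality. Let $F$ be the normalized trace on $M_d(\mathbb C)$, $d\ge2$, and let $Z=L_p$ for a rank-one projection $p$. Then $\delta_n\le2/d$, so $\varepsilon_n=O(1/d)$ for fixed $n$. But the first defect has norm $1-1/d$.

## 5. Fisher information

### Definitions

Assume now that:

- $\mathcal A$ is a $C^*$-algebra, $B$ is a $*$-algebra, and $L,R$ preserve adjoints;
- $D$ is a finite-dimensional $C^*$-subalgebra of $B$ with a faithful tracial state $\tau$;
- $\varphi=\tau\circ E_D$ is a state;
- the families $Z,Z'$ are finite and consist of self-adjoint operators.

Let $(H,\Omega)$ be the GNS space of $\varphi$. Taking $T=(L_b-R_b)^*$ in $E(TL_b)=E(TR_b)$ gives $L_b\Omega=R_b\Omega$. Identify $d\in D$ with $L_d\Omega$. The orthogonal projection $e$ onto $D$ then satisfies $e(T\Omega)=E_D(T)$.

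Fix a completely positive map $\eta:D\to D$, with $\eta=\mathrm{id}$ when $D=\mathbb C$. Let $C$ be a $*$-closed set of marked left and right operators. We consider formal words in the symbols $Z_k$, the elements of $C$, and $L_d,R_d$ for $d\in D$. A *$Z$-word* uses no symbol from $C$. Let $H_0$ be the closed span of the vectors $P\Omega$, where $P$ is a $Z$-word.

For an occurrence $w=w_1Z_kw_2$, let $w_2'$ consist of the symbols of $w_2$ on the same side as $Z_k$, and let $w_2''$ consist of the others. Put
$$\partial_kw=\sum_{w=w_1Z_kw_2}w_1\,w_2''\,L_{\eta(E_D(w_2'))}.$$
Following [CS, KS], the *conjugate vectors in the presence of $C$* are vectors $\xi_k$ in the closed span of all $w\Omega$ such that
$$e(w\xi_k)=E_D(\partial_kw)\quad\text{for all words }w.\tag{9}$$
It is equivalent to require (9) only after applying $\tau$, since $w$ can be replaced by $L_dw$. The vectors are unique if they exist. Put $\Phi^*(Z:C)=\sum_k\|\xi_k\|^2$, or $\infty$ if they do not exist. We write $\Phi^*(Z)$ when $C=\emptyset$, and $\Phi^*(Z:B)$ when $C=L(B)\sqcup R(B)$.

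From now on assume $\Phi^*(Z)<\infty$, and let $\xi_k\in H_0$ be the conjugate vectors for $C=\emptyset$. Conjugate vectors in the presence of $C$ project orthogonally onto these. Hence
$$\Phi^*(Z:C)\ge\Phi^*(Z),\ \text{ with equality iff the }\xi_k\text{ satisfy (9) for all words.}\tag{10}$$

Put
$$K_Z=\{\zeta\in H_0:\ \langle P\xi_k,\zeta\rangle=\langle(\partial_kP)\Omega,\zeta\rangle\text{ for all }k\text{ and all }Z\text{-words }P\}.$$
By (9), $D\subseteq K_Z$. We call $Z$ **rigid** if $K_Z=D$. Equivalently, the vectors $P\xi_k-(\partial_kP)\Omega$ span a dense subspace of $H_0\ominus D$.

### The bi-free model

Define $H_1$ from $C$ as $H_0$ was defined from $Z$. Represent the left and right operators of these two $D$-bimodules on their algebraic free product over $D$ [CNS, Section 3].

In this model the operators of the two factors are bi-free. A left operator from one factor commutes with a right operator from the other. The model contains each $H_i$, with the original action of its own operators.

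Write $\hat w$ for the action of a word in the model, and $\hat e$ for the projection onto $D$. Set
$$\psi(w,h)=e(wh)-\hat e(\hat wh)\qquad(h\in H_0).$$
Then $Z$ and $C$ are bi-free over $D$ exactly when $\psi(w,\Omega)=0$ for all $w$.

**Lemma 5.1.** *Each $\psi(w,\cdot)$ is continuous on $H_0$. In the model, the $\xi_k$ satisfy (9) for all words.*

*Proof.* Define $\theta_hg=R_{e(g)}h$ on $H_0$. This operator commutes with $R(D)$, so it is a left operator over $D$, and $\theta_h\Omega=h$. Thus $\hat e(\hat wh)$ is the moment of the tuple $(w,\theta_h)$ in the model.

By (F1) and (F3), this moment is a linear combination of nested moments in which no block mixes the two factors. In each of them, $h$ enters only through one expression $e(Th)$, with $T$ bounded and independent of $h$. Since $D$ is finite-dimensional, continuity follows.

Next, (9) is equivalent to the following prescription for the cumulants with last entry $\theta_{\xi_k}$. They all vanish, except that
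$$\kappa^D(d\cdot Z_k\cdot d',\theta_{\xi_k})=\begin{cases}d\,\eta(d')&\text{if }Z_k\text{ is left},\\ \eta(d)\,d'&\text{if }Z_k\text{ is right}.\end{cases}$$
Indeed, with these values $\theta_{\xi_k}$ must be paired with an occurrence of $Z_k$. That pair surrounds exactly $w_2'$, so the moment–cumulant formula gives (9). Conversely, the moments determine these cumulants recursively.

In the model the prescription holds when no entry comes from $C$, because $\xi_k$ is a conjugate vector for $Z$. In the remaining cases it holds by bi-freeness. ∎

### Proof of Theorem B

Suppose first that $Z$ and $C$ are bi-free. Then $\psi(w,P\Omega)=0$ for all $Z$-words $P$, so $\psi=0$ by continuity. Lemma 5.1 and (10) give $\Phi^*(Z:C)=\Phi^*(Z)$. Since
$$\Phi^*(Z\sqcup Z')=\Phi^*(Z:Z')+\Phi^*(Z':Z),\tag{11}$$
bi-freeness implies the equality in both parts. This direction does not use rigidity.

Now suppose that $Z$ is rigid and $\Phi^*(Z:C)=\Phi^*(Z)$. Then (9) holds for all words, both in $H$ and in the model.

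**Claim.** *Let $u$ be a word. Suppose that $\psi(v,\cdot)=0$ on $H_0$ whenever $v$ is obtained from $u$ by deleting symbols, at least one of them from $Z$. Then $\psi(u,h)=\psi(u,e(h))$ for all $h\in H_0$.*

For a $Z$-word $P$,
$$\partial_k(uP)=u\,\partial_kP+\sum_{u=u_1Z_ku_2}u_1u_2''P''\,L_{\eta(E_D(u_2'P'))}.$$
Apply the hypothesis to $u_2'$ and to $u_1u_2''$. It shows that each term of the last sum has the same expectation in $H$ and in the model. Subtracting the two versions of (9) gives
$$\psi\big(u,\ P\xi_k-(\partial_kP)\Omega\big)=0.$$
By rigidity and continuity, $\psi(u,\cdot)$ vanishes on $H_0\ominus D$. This proves the claim.

*Part 1.* We prove $\psi(u,\cdot)=0$ by induction on the number of symbols from $Z$ in $u$. By the claim, it suffices to show $\psi(uL_d,\Omega)=0$ for $d\in D$. This is clear if $u$ has no such symbol.

Otherwise write $uL_d=vZ_kv_0$, where $v_0$ consists of $B$-letters. In both spaces, $v_0\Omega=L_b\Omega=R_b\Omega$ for the same $b$. If $Z_k$ is left, it commutes with $R_b$ in both spaces. By induction,
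$$\psi(uL_d,\Omega)=\psi(vR_b,Z_k\Omega)=0.$$
If $Z_k$ is right, use $L_b$ instead.

*Part 2.* Take $C=Z'$ and define $\psi(u,\cdot)$ on $H_1$ as well. By (10) and (11), additivity makes the claim available for both families. We prove that $\psi(u,\cdot)$ vanishes on $H_0$ and on $H_1$, by induction on the number of symbols from $Z\sqcup Z'$ in $u$.

Again it suffices to show $\psi(uL_d,\Omega)=0$, which is clear if there are no such symbols. Otherwise write $uL_d=vP$, where $P$ begins with the last such symbol. Then $P\Omega$ lies in $H_0$ or in $H_1$, and $\psi(v,P\Omega)=0$ by induction. ∎

## 6. Rigid families and counterexamples

Throughout this section $D=\mathbb C$.

### Perturbations of Gaussian families

The following contraction argument is modelled on the uniqueness proof for Schwinger–Dyson equations in [GM]. For a polynomial $Q=\sum_vq_vv$, put $\|Q\|_s=\sum_v|q_v|s^{|v|}$.

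**Proposition 6.1.** *Suppose that $Z_k\Omega=\sum_ja_{kj}\xi_j+Q_k(Z)\Omega$ for all $k$, where the $Q_k$ are polynomials. Put $r=\max\|Z_k\|$ and $\alpha=\max|a_{kj}|$. If, for some $s>r$,*
$$\frac{2\alpha}{s-r}+\max_k\|Q_k\|_s<s,$$
*then $Z$ is rigid.*

*Proof.* Let $\zeta\in K_Z$ be orthogonal to $\Omega$, and put $\ell(w)=\langle w\Omega,\zeta\rangle$. Then $A=\sup_w|\ell(w)|s^{-|w|}$, taken over monomials, is finite. We have
$$\ell(wZ_k)=\sum_ja_{kj}\,\ell(\partial_jw)+\ell(wQ_k).$$
For each $i\ge0$, at most two positions of $w$ are followed by exactly $i$ symbols of their own side. Each such position contributes at most $\alpha r^iAs^{|w|-1-i}$ to the sum. Therefore
$$|\ell(wZ_k)|\le As^{|w|}\Big(\frac{2\alpha}{s-r}+\|Q_k\|_s\Big).$$
Since $\ell(1)=0$, this gives $A\le\gamma A$ with $\gamma<1$. So $\zeta=0$. ∎

A bi-free Gaussian family has only second-order cumulants. If its covariance is invertible, the cumulant description in Lemma 5.1 shows that the $\xi_j$ exist and that $Z_k\Omega=\sum_j\varphi(Z_jZ_k)\xi_j$. The proposition applies with $Q_k=0$ and $s$ large.

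### One variable: proof of Theorem C(2)

Write $G_\lambda(z)=\int(z-x)^{-1}d\lambda(x)$. We use the following classical facts [Ga]. For a finite real measure $\lambda$, the boundary values of $G_\lambda$ exist almost everywhere, and $-\pi^{-1}\operatorname{Im}G_\lambda$ is the density of its absolutely continuous part. These boundary values are nonzero almost everywhere if $\lambda\neq0$. A density in $L^p$, $1<p<\infty$, has Cauchy transform in the Hardy space $H^p$. A function $\Psi\in H^1$ is the Cauchy transform of $-\pi^{-1}\operatorname{Im}\Psi\,dx$.

Let $\mu$ be any compactly supported probability measure, with mean $m$. Let $X$ be multiplication by $x$, and let $X_\circ$ be its compression to $1^\perp$. The vector $v=x-m$ is cyclic for $X_\circ$; let $\sigma$ be its spectral measure. For real $\zeta\perp1$, let $\sigma_\zeta$ be the real spectral measure of the pair $(v,\zeta)$. By cyclicity, $\sigma_\zeta$ is singular exactly when $\zeta\in S_\mu$.

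Solving $(z-X)g=1$ in the decomposition $\mathbb C1\oplus1^\perp$ gives $g=G_\mu(z)\big(1+(z-X_\circ)^{-1}v\big)$ and the Schur complement identities
$$1/G_\mu=z-m-G_\sigma,\qquad G_{\zeta\mu}=G_\mu\,G_{\sigma_\zeta}.\tag{12}$$

Now let $\mu$ have density $f\in L^3$, and write $G=G_\mu$. The definition of $\partial$ gives
$$\sum_{n\ge0}z^{-n-1}\partial(x^n)=\frac{G(z)}{z-x}.$$
So (9) reads $G_{\xi\mu}=G^2$, and a real $\zeta$ lies in $K_X$ exactly when
$$G_{\xi\zeta\mu}=G\,G_{\zeta\mu}.\tag{13}$$
For $\zeta\in L^2(\mu)$, Hölder's inequality gives $\zeta f\in L^{3/2}$, so $G\,G_{\zeta\mu}\in H^1$. Taking $\zeta=1$ recovers the known formula $\xi=2\operatorname{Re}G\in L^2(\mu)$. In particular, $K_X$ is closed under complex conjugation.

Since $G\,G_{\zeta\mu}\in H^1$, equation (13) is equivalent to equality of the imaginary parts of the boundary values. As $\xi-G=\overline G$, this says
$$\operatorname{Im}\big(\overline G\,G_{\zeta\mu}\big)=0\quad\text{a.e. on }\mathbb R.$$
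For real $\zeta\perp1$, (12) turns this into $|G|^2\operatorname{Im}G_{\sigma_\zeta}=0$ almost everywhere. That holds exactly when $\sigma_\zeta$ is singular. Hence
$$K_X=\mathbb C1\oplus S_\mu.\tag{14}$$
∎

### Commuting pairs: end of the proof of Theorem C(1)

We first show that $S_\mu=0$ if $\mu$ has a density that is continuous and positive on a bounded open interval $I_1$ and zero outside it. The singular part of $\sigma$ is carried by the points where $|G_\sigma(x+i\epsilon)|\to\infty$ as $\epsilon\downarrow0$. By (12), $G_\mu(x+i\epsilon)\to0$ at those points. This is impossible in $I_1$, where the imaginary part has a nonzero limit. It is also impossible outside $I_1$: there $\mu$ lies on one side of $x$, so $|\operatorname{Re}G_\mu(x+i\epsilon)|$ is positive and increases as $\epsilon\downarrow0$.

Now let $Z=(X,Y)$ be a commuting pair as in the theorem, with rectangle $I_1\times I_2$. The conjugate vectors are real by uniqueness, so it suffices to show that each real $\zeta\in K_Z$ is constant. Let $\xi$ be the conjugate vector of $X$, let $\mu$ be the law of $X$, and let $\mu_y$ be its conditional law given $Y=y$. Put $\zeta_y=\zeta(\cdot,y)-\int\zeta(\cdot,y)\,d\mu_y$.

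Test the defining relations for $1$ and $\zeta$ on the monomials $X^nY^j$. For almost every $y$ this gives
$$G_{\xi\mu_y}=G_\mu G_{\mu_y},\qquad G_{\xi\zeta_y\mu_y}=G_\mu G_{\zeta_y\mu_y}.$$
Taking imaginary parts shows that $(\xi-G_\mu)G_{\mu_y}$ and $(\xi-G_\mu)G_{\zeta_y\mu_y}$ are real almost everywhere on $I_1$. The first is nonzero there, because both its factors have nonzero imaginary part.

By (12) for $\mu_y$, the quotient of the second by the first is $G_{\sigma_{\zeta_y}}$. The measure $\sigma_{\zeta_y}$ is supported in $\overline{I_1}$, so it is singular. Thus $\zeta_y\in S_{\mu_y}=0$, and $\zeta$ depends only on $y$. By symmetry it depends only on $x$. The density is positive on the rectangle, so $\zeta$ is constant. ∎

### Proof of Theorem C(3)

Let $\xi_\mu,\xi_\nu$ be the one-variable conjugate vectors. By (10) and (11), additivity holds exactly when $\xi_\mu(X)$ and $\xi_\nu(Y)$ satisfy (9) for all words in $X$ and $Y$. By (14), this means
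$$\mathbb E[q(Y)\mid X]\in\mathbb C1\oplus S_\mu,\qquad \mathbb E[q(X)\mid Y]\in\mathbb C1\oplus S_\nu\tag{15}$$
for all real polynomials $q$. (Compare [CS, Section 8].)

These conditional expectations are bounded. If $S_\mu$ or $S_\nu$ contains no nonzero bounded function, the corresponding ones are constant, so $X$ and $Y$ are independent.

Otherwise, choose nonzero real $g\in S_\mu$ and $g'\in S_\nu$, both bounded by $1$. For $0<|c|\le1$, the probability measure
$$\big(1+c\,g(x)g'(y)\big)\,d\mu(x)\,d\nu(y)$$
has marginals $\mu,\nu$ and satisfies (15). It is not a product measure. ∎

### Proof of Theorem C(4)

**Additivity does not imply bi-freeness.** Let $\mu$ be uniform on $[-2,-1]\cup[1,2]$, and let $g(x)=1/x$. Then $g\perp1$ and $Xg=1$, so $X_\circ g=0$ and $g\in S_\mu$. For $|c|\le1$, let $(X,Y)$ have law
$$d\lambda_c=\Big(1+\frac c{xy}\Big)\,d\mu(x)\,d\mu(y).$$
By the preceding proof, its conjugate vectors are $\xi_\mu(X)$ and $\xi_\mu(Y)$. Hence
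$$\Phi^*(X\sqcup Y)=\Phi^*(X)+\Phi^*(Y)<\infty.$$
But the mixed cumulant $\varphi(XY)-\varphi(X)\varphi(Y)$ equals $c$. For $c\ne0$, the variables are not bi-free.

**The equality $\Phi^*(Z:B)=\Phi^*(Z)$ does not imply bi-freeness from $B$.** Let $B=\mathbb C^2$ with the uniform trace, and put $u=(1,-1)$. Let $\mathcal M_c=L^\infty(\lambda_c)*B$ be the tracial free product. Let $\mathcal A_c$ be the algebra of bounded operators on $L^2(\mathcal M_c)$, with $B$ acting by left and right multiplication. Let $E_c(T)$ be the orthogonal projection of $T1$ onto $B$.

Let $X$ be left multiplication by $x$ and $Y$ right multiplication by $y$. Then $Z=(X,Y)$ is bi-free from $B$; this is the basic example of [V2]. By the first paragraph of the proof of Theorem B, $\xi_\mu(X)$ and $\xi_\mu(Y)$ satisfy (9) in the presence of $B$.

Now take $\mathcal A=\mathcal A_1\oplus\mathcal A_{-1}$ and $E=\frac12(E_1+E_{-1})$, with $X$, $Y$ and $B$ acting diagonally. The scalar coefficients in $\partial_kw$ are moments of $(x,B)$ or of $(y,B)$, so they do not depend on $c$. The relations (9) therefore survive averaging, with the same conjugate vectors. Thus $\Phi^*(Z:B)=\Phi^*(Z)<\infty$.

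Whenever a centred pair $(X,Y)$ is bi-free from $B$, the moment–cumulant formula gives
$$\varphi(XL_uX\,YR_uY)=\varphi(XY)^2.\tag{16}$$
Indeed, the planar order is $X,u,X,Y,u,Y$, and only the partition $\{1,6\},\{2,5\},\{3,4\}$ contributes. In each summand the left side of (16) is $c^2=1$, so it is $1$ in $\mathcal A$. But in $\mathcal A$ we have $\varphi(XY)=\frac12(1-1)=0$. So (16) fails, and $Z$ is not bi-free from $B$. ∎

## References

[An] M. Anshelevich, *Appell polynomials and their relatives*, Int. Math. Res. Not. (2004), 3469–3531.

[CNS] I. Charlesworth, B. Nelson and P. Skoufranis, *Combinatorics of bi-freeness with amalgamation*, Comm. Math. Phys. 338 (2015), 801–847.

[CS] I. Charlesworth and P. Skoufranis, *Analogues of entropy in bi-free probability theory: non-microstate*, arXiv:1902.03873.

[Ga] J. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[GM] A. Guionnet and E. Maurel-Segala, *Combinatorial aspects of matrix models*, ALEA 1 (2006), 241–279.

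[KS] G. Katsimpas and P. Skoufranis, *Bi-free entropy with respect to completely positive maps*, arXiv:2106.13114.

[Le] F. Lehner, *Free nested cumulants and an analogue of a formula of Brillinger*, arXiv:1312.5671.

[NSS] A. Nica, D. Shlyakhtenko and R. Speicher, *Operator-valued distributions. I. Characterizations of freeness*, Int. Math. Res. Not. (2002), 1509–1538.

[Sk] P. Skoufranis, *On operator-valued bi-free distributions*, Adv. Math. 303 (2016), 638–715.

[Sp] R. Speicher, *Combinatorial theory of the free product with amalgamation and operator-valued free probability theory*, Mem. Amer. Math. Soc. 132 (1998), no. 627.

[V1] D. Voiculescu, *The analogues of entropy and of Fisher's information measure in free probability theory VI*, Adv. Math. 146 (1999), 101–166.

[V2] D. Voiculescu, *Free probability for pairs of faces I*, Comm. Math. Phys. 332 (2014), 955–980.
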